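\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Lipschitz Stability for Anisotropic Polyhedral Elastic Inclusions\\ from a Single Partial Measurement}
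\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the identification of polyhedral inclusions in a three-dimensional elastic body from displacement and traction on an open part of its boundary. We prove that one generic boundary displacement determines the number of the inclusions, their shapes and their elastic tensors. Under standard geometric bounds the determination is Lipschitz stable. The inclusions may be non-convex and nested, all materials may be fully anisotropic, and no monotonicity is assumed. The main new tool is a rigidity theorem: the surface impedances on two non-parallel planes determine a strongly convex elastic tensor.
\end{abstract}

\section{Introduction}

In non-destructive testing one tries to locate foreign material inside a solid by deforming an accessible part of its surface and recording the reaction forces. Usually only a few experiments are available, and the stiffness of the foreign material is as unknown as its position.

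In the simplest model a body $\Omega\subset\RR^3$ with constant elastic tensor $\CC^e$ contains a polyhedron $D$ with constant tensor $\CC^i$. A displacement $f$ supported in an open set $\Sigma\subset\partial\Omega$ produces the solution of
\begin{equation}\label{eq:intro}
\begin{cases}
\dive\big((\CC^e+(\CC^i-\CC^e)\chi_D)\nabla u\big)=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the traction is measured on $\Sigma$. Aspri, Beretta, Francini, Morassi, Rosset, Sincich and Vessella \cite[Theorem 3.2]{source} proved that a non-degenerate polyhedron $D$ depends Lipschitz continuously on the whole local Dirichlet-to-Neumann map. They assume that both tensors are known and isotropic, that the Poisson ratios are non-negative, and that $\CC^i-\CC^e$ is positive or negative definite. They leave open the question of uniqueness and stability from finitely many measurements.

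We remove all of these assumptions on the inclusion material and answer the question with one measurement. For a generic $f$, the single traction produced by $f$ determines $D$ and the $21$ components of $\CC^i$ with Lipschitz stability, under the sole condition $\CC^i\ne\CC^e$ (Theorem \ref{th:main}). The same holds for an unknown number of disjoint or nested inclusions made of different materials. The background $\CC^e$ is an arbitrary strongly convex tensor. It is recovered as well if it is isotropic, or if $\Sigma$ has two non-parallel tangent planes. When the whole local map is used and the background is known or isotropic, the constant depends only on the a priori data (Theorem \ref{th:full}). This contains the estimate of \cite{source}.

The use of singular solutions to detect an inclusion goes back to Isakov \cite{Isakov}. For isotropic elastic inclusions with $C^{1,\alpha}$ boundary, logarithmic stability was proved in \cite{ADCMR,MR}. Lipschitz stability is known for Lam\'e moduli on a given partition \cite{BFV} and for polyhedral conductivity inclusions \cite{ABFV}. Dai \cite{Dai} obtained it for a plane polygon together with its conductivity. For anisotropic elasticity, C\^arstea, Honda and Nakamura \cite{CHN} proved uniqueness for piecewise constant tensors whose interfaces contain curved portions, and C\^arstea \cite{Car} derived H\"older stability on a given partition of that kind. In elastodynamics, boundary determination holds for generic anisotropic tensors \cite{ISSW}.

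For few measurements, the closest results concern the conductivity equation. Two suitable currents determine a plane polygon of known conductivity \cite{Seo}, with Lipschitz stability \cite{Hanke}. See \cite{FI,Tsou} for polyhedra and one measurement. Very recently Harrach \cite{Harrach} proved that one generic current determines every piecewise polynomial scalar conductivity on a polyhedral subdivision. Alberti, Sanna and Santacesaria \cite{ASS} obtained uniqueness and Lipschitz stability from one random measurement for finite-dimensional models. The underlying principle is that a finite-dimensional family of operators of infinite rank cannot annihilate a generic vector; compare \cite{SYC}. We take this principle from those works. The passage from injectivity of a map and of its derivative to a Lipschitz estimate is also known, see \cite{BaV}.

Our contribution is the proof that differences and derivatives of elastic Dirichlet-to-Neumann maps have infinite rank. The arguments of \cite{source} and \cite{Harrach} use the sign of the contrast, and here there is none. The main points are the following.

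\begin{enumerate}
\item \emph{Transparent planes.} Two different solids can have the same surface impedance on a plane. Singular solutions then fail to detect, at leading order, a flat interface between them. We prove that for any two different solids this happens for at most one orientation of the plane (Theorem \ref{th:two}). This replaces both the monotonicity in \cite{source} and the curvature in \cite{CHN}.

\item \emph{Blow-up at an edge.} When two inclusions are compared, three materials are involved, so three orientations could be transparent. This is enough to bound a solid. We exclude it by examining the stress on an edge (Lemma \ref{lem:edge}).

\item \emph{The domain derivative.} On an edge, the leading part of the derivative is an infinitesimal translation of a wedge. This reduces the linearized problem to the nonlinear one, and no boundary formula or explicit fundamental solution is needed (Proposition \ref{prop:der}).
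\end{enumerate}

Unlike the proof in \cite{source}, ours uses compactness and does not give computable constants. The case of an unknown anisotropic background observed from a flat $\Sigma$ is not covered.

Section \ref{sec:not} fixes the notation and the assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:geo} contains two geometrical lemmas. Transparent planes are studied in Section \ref{sec:tr}. The rank properties are proved in Sections \ref{sec:diff} and \ref{sec:der}, and the main theorems in Section \ref{sec:proof}. The Appendix contains the proofs of two auxiliary lemmas.

\section{Notation and a priori information}\label{sec:not}

\subsection{Notation}

The dot denotes the Euclidean product of vectors or matrices, extended bilinearly to complex ones. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$, $\Sym$ for the real symmetric $3\times3$ matrices, and $d_H$ for the Hausdorff distance. An \emph{elastic tensor} is a symmetric linear map of $\Sym$, extended by zero to skew matrices. These tensors form a space $\mathcal E$ of dimension $21$. The strongly convex tensors, namely those which are positive definite on $\Sym$, form an open cone $\mathcal E_+$.

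For an open set $O\subset\RR^3$, let $\dot H(O)$ be the completion of $C_c^\infty(O)$ in the norm $\|\nabla u\|_{L^2}$. Here and below displacements and sources take values in $\RR^3$. We regard $\dot H(O)$ as a subspace of $\dot H=\dot H(\RR^3)\subset L^6$. Korn's inequality holds on $\dot H$.

A \emph{wedge} is an open sector bounded by two non-coplanar half-planes with a common boundary line. It need not be convex.

\subsection{A priori information}

\begin{definition}
A \emph{polyhedron} is the compact region bounded by a connected closed surface embedded in $\RR^3$ as a finite simplicial complex. A \emph{configuration} in a domain $\Omega$ is a list
\[
p=(D_1,\dots,D_m;\ \CC^0,\CC^1,\dots,\CC^m),\qquad m\ge0,
\]
of polyhedra $D_j\subset\Omega$ with pairwise disjoint boundaries and of tensors $\CC^j\in\mathcal E_+$. We set $\CC_p(x)=\CC^j$ if $D_j$ is the smallest of the polyhedra containing $x$, and $\CC_p(x)=\CC^0$ if there is none. We require that $\CC_p$ take different values on the two sides of each $\partial D_j$. The tensor $\CC^0=\CC^e$ is the \emph{background}.
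\end{definition}

Configurations which differ by a relabelling of the inclusions are identified. Thus $p=q$ if and only if $\CC_p=\CC_q$ almost everywhere. If $p$ and $q=(\wt D_j;\wt\CC^j)$ have the same number of inclusions, we set
\[
d(p,q)=|\CC^0-\wt\CC^0|+\min\sum_{j=1}^m\Big(r_0^{-1}d_H(\partial D_j,\partial\wt D_j)+|\CC^j-\wt\CC^j|\Big),
\]
where the minimum is over the labellings. Otherwise we set $d(p,q)=1$.

The \emph{a priori data} are positive numbers $r_0,M_0,M_1,\alpha_0,\kappa_0,\eta_0$, with $\alpha_0<\pi/2$.

\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item \emph{Domain.} $\Omega$ is a bounded domain of Lipschitz class with constants $r_0,M_0$, of diameter at most $M_1r_0$. The open set $\Sigma\subset\partial\Omega$ contains $\partial\Omega\cap B_{r_0}(P_\Sigma)$ for some $P_\Sigma\in\partial\Omega$.

\item \emph{Polyhedral inclusions.} We have $\dist(\partial D_i,\partial D_j)\ge r_0$ for $i\neq j$, and each $D_j$ belongs to the class $\mathcal P$ of \cite{source}. This means that:
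\begin{itemize}
\item $D_j$ is homeomorphic to a ball and $\dist(D_j,\partial\Omega)\ge r_0$;
\item its faces are simple polygons and its edges have length at least $r_0$;
\item its dihedral and face angles lie in $(\alpha_0,\pi-\alpha_0)\cup(\pi+\alpha_0,2\pi-\alpha_0)$;
\item $\partial D_j$, and the boundary of each face in its plane, are Lipschitz with constants $r_0,M_0$.
\end{itemize}

\item \emph{Elastic materials.} The eigenvalues of each $\CC^j$ on $\Sym$ lie in $[\kappa_0,\kappa_0^{-1}]$. The jump of $\CC_p$ across each $\partial D_j$ has norm at least $\eta_0$.

\item \emph{Background.} The background lies in a set $\mathcal B$ of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item $\mathcal B$ consists of one arbitrary element of $\mathcal E_+$;
\item $\mathcal B$ consists of all isotropic elements of $\mathcal E_+$;
\item $\mathcal B=\mathcal E_+$, and $\partial\Omega$ has non-parallel tangent planes at two points of $\Sigma$.
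\end{enumerate}
\end{enumerate}

Any bounded Lipschitz domain and any non-empty open $\Sigma$ satisfy (H1) with suitable constants. We denote by $\mathcal A$ the set of configurations satisfying (H2) and (H3). The number of vertices of a polyhedron in $\mathcal P$ is bounded in terms of the a priori data, see \cite{ABFV} and \cite[Remark 2.3]{source}. The number $m$ is bounded on $\mathcal A$ because the surfaces are $r_0$ apart. Hence $d$ is bounded on $\mathcal A\times\mathcal A$.

\section{Inverse problem formulation and main results}\label{sec:main}

Let $\cF$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions with compact support in $\Sigma$. It is a separable Hilbert space. For $f\in\cF$ let $u^f\in H^1(\Omega)$ solve $\dive(\CC_p\nabla u^f)=0$ with trace $f$. The local Dirichlet-to-Neumann map $\Lambda_p:\cF\to\cF^*$ is given by
\[
\langle\Lambda_pf,g\rangle=\int_\Omega\CC_p\nabla u^f\cdot\nabla\varphi,
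\]
where $\varphi\in H^1(\Omega)$ is any extension of $g$. We call a subset of $\cF$ \emph{generic} if it is a dense $G_\delta$ and has probability one for every non-degenerate Gaussian measure on $\cF$. A countable intersection of generic sets is generic.

\begin{theorem}\label{th:main}
Let $\Omega$, $\Sigma$ and $\mathcal B$ satisfy {\rm(H1)} and {\rm(H4)}. There is a generic set $\cF_0\subset\cF$, depending only on $\Omega$, $\Sigma$ and $\mathcal B$, such that every $f\in\cF_0$ has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p,q$ are any configurations with backgrounds in $\mathcal B$ and $\Lambda_pf=\Lambda_qf$, then $p=q$.
\item For every choice of the a priori data there is $C>0$ such that
\begin{equation}\label{eq:main}
d(p,q)\le C\,\|\Lambda_pf-\Lambda_qf\|_{\cF^*}
\end{equation}
for all $p,q\in\mathcal A$ with backgrounds in $\mathcal B$. More precisely, if $g_1,g_2,\dots$ span a dense subspace of $\cF$, there are $M$ and $C$ such that, for the same $p,q$,
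\begin{equation}\label{eq:finite}
d(p,q)\le C\max_{i\le M}|\langle\Lambda_pf-\Lambda_qf,g_i\rangle|.
\end{equation}
\end{enumerate}
\end{theorem}

The constants in (ii) depend on $f$, $\Omega$, $\Sigma$, $\mathcal B$, the a priori data and, in \eqref{eq:finite}, the sequence $(g_i)$. For the whole map they are uniform.

\begin{theorem}\label{th:full}
There is $C>0$, depending only on the a priori data, such that
\[
d(p,q)\le C\,\|\Lambda_p-\Lambda_q\|_{\mathcal L(\cF,\cF^*)}
\]
whenever $\Omega,\Sigma$ satisfy {\rm(H1)}, $p,q\in\mathcal A$, and the two backgrounds are equal or are both isotropic.
\end{theorem}

\begin{remark}
In Theorem \ref{th:main} one cannot take every $f$ which is not a rigid motion. Let $\Omega=(0,1)^3$, and let $\Sigma$ be $\partial\Omega$ minus a closed disc inside the bottom face. If all materials are isotropic with the same shear modulus, then $u=x_3e_1$ solves \eqref{eq:intro} for every $D$. Its trace lies in $\cF$, and its traction does not depend on $D$.
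\end{remark}

\section{Some geometrical results}\label{sec:geo}

A \emph{type} is a finite list of $m$ abstract triangulated connected closed surfaces, with $L$ vertices in all. There are countably many types. A \emph{parameter} of a given type is a point
\[
\theta=(V_1,\dots,V_L;\ \CC^0,\dots,\CC^m)\in\RR^{3L}\times\mathcal E_+^{m+1}
\]
such that placing the vertices at the points $V_i$ embeds the surfaces and yields a configuration $p(\theta)$. A side of the triangulation is an \emph{edge} if its two triangles are not coplanar. We say that $\theta$ is \emph{reduced} if each vertex lies on two non-parallel edges.

Given $\theta$, choose scalar Lipschitz functions $\phi_i$ with compact support in $\Omega$ as follows. On $\bigcup_j\partial D_j$, the function $\phi_i$ is the piecewise affine hat function of $V_i$, and it vanishes near the surfaces which do not contain $V_i$. For $\theta'$ near $\theta$, the map
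\begin{equation}\label{eq:Phi}
\Phi_{\theta'}=\mathrm{Id}+\sum_i\phi_i\,(V_i'-V_i)
\end{equation}
is a bi-Lipschitz homeomorphism of $\RR^3$ which is the identity near $\RR^3\setminus\Omega$. It carries the surfaces of $\theta$ onto those of $\theta'$. Hence the parameters of a given type form an open set, and so do the reduced ones.

\begin{lemma}\label{lem:compact}
Let $p_k,q_k\in\mathcal A$. Along a subsequence, $p_k=p(\theta_k)$ and $q_k=p(\wt\theta_k)$, where $\theta_k$ and $\wt\theta_k$ have fixed types and converge to reduced parameters $\theta$ and $\wt\theta$. If $p(\theta)=p(\wt\theta)$, we can arrange that the two types coincide and $\theta=\wt\theta$.
\end{lemma}

\begin{proof}
Consider first a sequence $D^k\in\mathcal P$. We may assume that the combinatorial structure is fixed and that the vertices converge. By the uniform Lipschitz character, two points of $\partial D^k$ at a small distance $s$ are joined in $\partial D^k$ by a polygonal path of length at most $Cs$. The same holds on the boundary of each face. Since the edges do not shrink, each face converges to a simple polygon.

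Triangulate these polygons by diagonals. For large $k$ the same diagonals triangulate the faces of $D^k$. We get piecewise affine homeomorphisms $g_k$ from a fixed triangulated sphere onto $\partial D^k$. They converge to a map $g$ and are uniformly bi-Lipschitz on each triangle. Pulling back the short paths gives $\dist(x,y)\le C|g_k(x)-g_k(y)|$ whenever the right side is small. So $g$ is an embedding, and its image bounds a polyhedron $D$.

The angle bounds pass to the limit. Hence the edges of $D$ are exactly the limits of the edges of $D^k$, and each vertex lies on two non-parallel edges. In particular the faces, edges and vertices are determined by the set $\partial D$. The edges form the set where $\partial D$ is not locally planar, and the vertices are the points where this set is not locally a line. For two sequences with the same limit set we may therefore use the same labels and diagonals.

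Now fix $m$ along a subsequence, apply this to each inclusion, and let the tensors converge. The lower bounds on the distances and on the jumps show that the limits are configurations.
\end{proof}

Next let $K\subset\Omega$ be a non-empty compact union of closed three-dimensional cells of a finite arrangement of planes. Let $\cG$ be a component of $\Omega\setminus K$. Then $S=\Omega\cap\partial\cG$ is a non-empty finite union of closed two-dimensional faces of the arrangement, each with $\cG$ on one side and $K$ on the other. We call them the \emph{facets} of $S$.

\begin{lemma}\label{lem:octant}
There is a point $V\in S$ such that the normals of the facets containing $V$ span $\RR^3$. If these normals have exactly three directions, then near $V$ the set $S$ is the boundary of a trihedral cone.
\end{lemma}

\begin{proof}
Let $V$ be a point of $S$ farthest from the origin. It is not interior to any segment contained in $S$. The planes of the facets containing $V$ cut a small ball centred at $V$ into open cones, each contained in $\cG$ or disjoint from it. In this ball, $S$ is the union of the closed walls which separate cones of the two kinds.

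If the normals did not span $\RR^3$, every wall would contain a segment with midpoint $V$, which is impossible. If there are exactly three planes, use them as coordinate planes. Then $S$ is a union of coordinate quadrants, with at least one in each plane, and it contains no two opposite half-axes. So it is the boundary of an octant.
\end{proof}

\section{A first step: transparent planes}\label{sec:tr}

\subsection{The surface impedance}

We recall the formalism of Stroh and of Barnett and Lothe, see \cite{Ting,Tanuma}. We write it in the variables used by Backus \cite{Backus} for layered media.

Fix $\CC\in\mathcal E_+$ and a unit vector $n$. The subscript $\tau$ denotes the tangential part of a vector or matrix, and $U_n=U\cdot n$. Let $\Sym_\tau=\{e\in\Sym: en=0\}$ and $\mathcal X=\Sym_\tau\times\RR^3$. A strain $A\in\Sym$ is uniquely written as $A=e+b\odot n$ with $e\in\Sym_\tau$ and $b\in\RR^3$. Put $\sigma=\CC A$ and $t=\sigma n$. We call $X=(e,t)$ the \emph{state} of $A$. For two strains,
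\[
\CC A\cdot\wt A=\sigma_\tau\cdot\wt e+t\cdot\wt b .
\]
It follows that $A\mapsto X$ is an isomorphism onto $\mathcal X$, that $HX=(-\sigma_\tau,b)$ defines a symmetric operator on $\mathcal X$, and that
\begin{equation}\label{eq:signs}
H(0,t)\cdot(0,t)>0\quad(t\ne0),\qquad H(e,0)\cdot(e,0)<0\quad(e\neq0).
\end{equation}

Let $0\ne\xi\perp n$, and let $\nu$ be a unit vector orthogonal to $\xi$ and $n$. On pairs $y=(U,T)\in\RR^3\times\RR^3$ we use the forms
\[
[y,\wt y]=U\cdot\wt T+T\cdot\wt U,\qquad\omega(y,\wt y)=U\cdot\wt T-T\cdot\wt U .
\]
Set $\pi_\xi(U,T)=(\xi\odot U_\tau,T)$ and $\rho_\xi(a,b)=(b,a\xi)$, so that $[\rho_\xi X,y]=X\cdot\pi_\xi y$. The kernel of $\rho_\xi$ is spanned by $(\nu\otimes\nu,0)$. The range of $\pi_\xi$ is the orthogonal hyperplane
\[
\mathcal X_\xi=\{(e,t):e\nu\cdot\nu=0\}.
\]

Consider $u=U(x_n)e^{i\xi\cdot x}$ and write $(\CC\nabla u)n=iT(x_n)e^{i\xi\cdot x}$. Up to the factor $ie^{i\xi\cdot x}$, the strain of $u$ has state $\pi_\xi(U,T)$ and $b=-iU'+U_n\xi$. The equation $\dive(\CC\nabla u)=0$ becomes $-iT'=-\sigma\xi$. Together these say that $-iy'=Ny$, where
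\begin{equation}\label{eq:N}
Ny=\rho_\xi H\pi_\xi y-\big(U_n\xi,\ (\xi\cdot T)n\big).
\end{equation}
The real matrix $N=N(\xi)$ is symmetric for $[\cdot,\cdot]$. The vector $s=(n,0)$ satisfies
\begin{equation}\label{eq:s}
\pi_\xi s=0,\qquad Ns=-(\xi,0).
\end{equation}

Let $\lambda\in\RR$ and $k=\xi+\lambda n$. If $(N-\lambda)(U,T)=(0,T_0)$, the strain with state $\pi_\xi(U,T)$ is $k\odot U$, and $T_0=-\CC(k\odot U)k$. Thus $N$ has no real eigenvalue, and
\begin{equation}\label{eq:res}
[(N-\lambda)^{-1}(0,T_0),(0,T_0)]=-\CC(k\odot U)\cdot(k\odot U)<0\qquad(T_0\ne0).
\end{equation}

The data at $x_n=0$ of the solutions decaying as $x_n\to+\infty$ form the three-dimensional spectral subspace $Y_+$ of $N$ for the upper half-plane. For a non-zero decaying solution, integration by parts gives $-iT\cdot\overline U=\int_0^\infty\CC\nabla u\cdot\overline{\nabla u}\,dx_n>0$. Hence
\[
Y_+=\{(U,iZU)\},
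\]
with $Z=Z_\CC(n,\xi)$ Hermitian and positive definite. This matrix is the \emph{surface impedance}. It is smooth in $(\CC,\xi)$ and positively homogeneous of degree one in $\xi$, and $Z(-\xi)=\overline{Z(\xi)}$.

Let $W=\{x\cdot n>0\}$ and $f\in C_c^\infty(\RR^3)$, and let $u\in f+\dot H(W)$ solve the system in $W$. By Plancherel's theorem,
\begin{equation}\label{eq:energy}
\int_W\CC\nabla u\cdot\nabla u=\frac1{4\pi^2}\int_{n^\perp}Z(\xi)\widehat f(\xi)\cdot\overline{\widehat f(\xi)}\,d\xi,
\end{equation}
where $\widehat f$ is the Fourier transform of $f|_{n^\perp}$.

\begin{definition}
The direction $n$ is \emph{transparent for the pair} $\CC,\CC'\in\mathcal E_+$ if $Z_\CC(n,\cdot)=Z_{\CC'}(n,\cdot)$. It is \emph{transparent for the variation} $\EE\in\mathcal E$ of $\CC$ if $\frac{d}{dt}Z_{\CC+t\EE}(n,\cdot)=0$ at $t=0$.
\end{definition}

By \eqref{eq:energy} and polarization, the first property means that the two half-space energies agree for all $f$. The second means that $\int_W\EE\nabla u\cdot\nabla u=0$ for all $f$. The reflection $x\mapsto-x$ shows that $n$ and $-n$ are transparent together.

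\begin{theorem}\label{th:two}
If two non-parallel directions are transparent for the pair $\CC,\CC'$, then $\CC=\CC'$. If they are transparent for a variation $\EE$ of $\CC$, then $\EE=0$.
\end{theorem}

\begin{remark}
One direction is not enough. The tensors which are transversely isotropic about $n=e_3$ depend on five parameters. For them $Z$ is determined by its value at $\xi=e_1$. There the reflections in the coordinate planes give $Z_{12}=Z_{23}=\operatorname{Re}Z_{13}=0$, which leaves four real numbers. By invariance of domain, $\CC\mapsto Z_\CC(n,\cdot)$ is not injective on any open set of such tensors.
\end{remark}

\subsection{Rigidity of the impedance}

Let $J=J(\xi)$ be the real matrix equal to $i$ on $Y_+$ and to $-i$ on $\overline{Y_+}$. It is a smooth function of $Z$. It is also a polynomial in $N$, so it is symmetric for $[\cdot,\cdot]$. Since $J^2=-I$,
\begin{equation}\label{eq:anti}
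[MJy,Jy]=-[My,y]\qquad\text{whenever }MJ=JM .
\end{equation}

\begin{lemma}\label{lem:J}
\begin{enumerate}[label={\rm(\alph*)}]
\item A non-zero real $J$-invariant subspace has even dimension, its complexification contains a vector $(U,iZU)$ with $U\neq0$, and $\omega$ does not vanish identically on it.
\item If $k\ne0$ is a real vector in $\spn\{\xi,n\}$, then $n\cdot Zk\neq0$.
\item The state $X(\xi)=\pi_\xi Js=(e,t)$ satisfies $t_n\ne0$, $e\ne0$ and
\begin{equation}\label{eq:cubic}
t_n\,HX\cdot X+2\,et\cdot t=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The dimension is even because $J^2=-I$. For a real $y\ne0$ in the subspace, $z=y-iJy$ is a non-zero element $(U,iZU)$ of $Y_+$. Moreover $\omega(z,\overline z)=-2iZU\cdot\overline U\neq0$.

(b) Suppose $n\cdot Zk=0$. Since $Z$ is positive, $k$ is not parallel to $n$. So the form of the real skew matrix $\operatorname{Im}Z$ vanishes on the plane $\spn\{\xi,n\}$. Then $\operatorname{Im}Z$ maps this plane into $\RR\nu$, and annihilates some $k'\ne0$ in it. The vector $Zk'$ is real and non-zero, and $(k',iZk')\in Y_+$ gives
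\[
J(k',0)=-(0,Zk').
\]
We apply \eqref{eq:anti} to $y=(k',0)$. If $k'$ is parallel to $n$, take $M=N$. The right side vanishes by \eqref{eq:s}, while the left side is positive by \eqref{eq:signs}. Otherwise we may assume $k'=\xi+\lambda n$, and we take $M=(N-\lambda)^{-1}$. Then $My=-s$ by \eqref{eq:s}, so the right side vanishes, while the left side is negative by \eqref{eq:res}. Both cases are impossible.

(c) Write $Js=(U,t)$. By (a), applied to $\spn\{s,Js\}$, we have $t_n=\omega(s,Js)\neq0$. By \eqref{eq:anti} and \eqref{eq:s}, $[Js,Js]=[NJs,Js]=0$. These identities read
\[
U_nt_n=-U_\tau\cdot t,\qquad HX\cdot X=2U_n\,\xi\cdot t .
\]
As $e=\xi\odot U_\tau$, they give \eqref{eq:cubic}. Then $e\ne0$ by \eqref{eq:signs}.
\end{proof}

\begin{proposition}\label{prop:B}
Let $B\ne0$ be a symmetric operator on $\mathcal X$ such that $Q_\xi=\rho_\xi B\pi_\xi$ commutes with $J(\xi)$ for all $\xi$. Then $B$ is invertible, and
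\begin{equation}\label{eq:BX}
BX(\xi)\in\RR\,(\nu\otimes\nu,0).
\end{equation}
\end{proposition}

\begin{proof}
From $Q_\xi s=0$ we get $Q_\xi Js=0$, which is \eqref{eq:BX}.

Let $\cR$ be the range of $B$, $r$ its dimension, and $P$ the projection of $\cR$ on the factor $\RR^3$. The range of $Q_\xi$ is $J$-invariant and is contained in $\rho_\xi\cR$. It lies in $\{T_n=0\}$, since $[Q_\xi y,s]=[y,Q_\xi s]=0$. The rank of $Q_\xi$ is even, and equals the rank of the quadratic form of $B$ restricted to $\mathcal X_\xi$. If $(\nu\otimes\nu,0)\notin\cR$, then $\mathcal X_\xi+\ker B=\mathcal X$. Therefore
\begin{equation}\label{eq:rank}
(\nu\otimes\nu,0)\notin\cR\quad\Longrightarrow\quad\operatorname{rank}Q_\xi=r,\qquad\operatorname{range}Q_\xi=\rho_\xi\cR .
\end{equation}

\emph{Step 1: $\dim P\ge2$.} Suppose $P\subset\RR k$ with $k\ne0$. Choose $\xi_0$ with $k\in\spn\{\xi_0,n\}$, and let $\nu_0\perp\xi_0,n$. If $Q_{\xi_0}\ne0$, its complexified range contains $(k,iZk)$ by Lemma \ref{lem:J}(a). Then $n\cdot Zk=0$, against Lemma \ref{lem:J}(b). So the form of $B$ vanishes on $\mathcal X_{\xi_0}$, and it factors as
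\[
BX\cdot X=(e\nu_0\cdot\nu_0)(a\cdot e+b\cdot t),\qquad b\in P\subset\RR k .
\]
For every $\xi$, the space $\rho_\xi\cR$ lies in $\spn\{(0,\nu_0),(b,a\xi)\}$. The form $\omega$ vanishes there because $b\cdot\nu_0=0$. By Lemma \ref{lem:J}(a), $Q_\xi=0$ for all $\xi$. The form of $B$ then vanishes on infinitely many hyperplanes, so $B=0$, a contradiction.

\emph{Step 2: $r$ is even.} Suppose that $r$ is odd. By \eqref{eq:rank}, $\cR$ contains every $(\nu\otimes\nu,0)$, so $\cR=\Sym_\tau\times P$. By Step 1, $r=5$, and $\ker B=\{0\}\times P^\perp$. The restriction of the form to $\mathcal X_\xi$ has even rank at least $r-2$, hence rank $4$. Its radical is then the line $\ker B$. By \eqref{eq:BX} this radical contains $X(\xi)$, which contradicts $e\neq0$ in Lemma \ref{lem:J}(c).

\emph{Step 3: $r\ne2$.} If $r=2$, then $\cR$ has a basis $(a_1,b_1),(a_2,b_2)$ with $b_1,b_2$ independent, and \eqref{eq:rank} applies to every $\xi$. But
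\[
\omega\big((b_1,a_1\xi),(b_2,a_2\xi)\big)=b_1\cdot a_2\xi-b_2\cdot a_1\xi
\]
is linear in $\xi$, so it vanishes for some $\xi\ne0$. This contradicts Lemma \ref{lem:J}(a).

\emph{Step 4: $r\ne4$.} Suppose $r=4$. By Step 1, $\cR$ does not contain $\Sym_\tau\times\{0\}$, so it contains $(\nu\otimes\nu,0)$ for at most two directions $\nu$. By \eqref{eq:BX} and continuity, $X(\xi)$ lies in the plane $\ker B$ for all $\xi$. Choose a basis $X_j=(e_j,t_j)$ of this plane with $t_1\cdot n=1$ and $t_2\cdot n=0$. Then $X(\xi)$ is a non-zero multiple of $X_1+h(\xi)X_2$, where $h$ is continuous on the unit circle. Since $X(\xi)\in\mathcal X_\xi$,
\[
e_1\nu\cdot\nu+h(\xi)\,e_2\nu\cdot\nu=0 .
\]
If $h$ were constant, or if $e_2=0$, this would give $e_1+he_2=0$, against Lemma \ref{lem:J}(c). If $e_2\nu\cdot\nu$ were a product of two real linear factors, the boundedness of $h$ would force it to divide $e_1\nu\cdot\nu$, and $h$ would be constant. So $e_2$ is definite on $n^\perp$, and the values of $h$ fill an interval.

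The homogeneous cubic equation \eqref{eq:cubic} therefore holds for $X=X_1+hX_2$ identically in $h\in\RR$. The coefficient of $h^3$ is $2e_2t_2\cdot t_2$, so $t_2=0$. The coefficient of $h^2$ is then $H(e_2,0)\cdot(e_2,0)$, which is negative by \eqref{eq:signs}. This contradiction leaves only $r=6$.
\end{proof}

We treat pairs and variations together. For a pair, let $\EE=\CC'-\CC$, and let $\delta$ denote the increment from $\CC$ to $\CC'$. For a variation, let $\CC'=\CC$, and let $\delta$ denote the derivative in the direction $\EE$. Put $B=\delta H$. For a pair, $B$ is the elastic moment tensor of \cite{source}, written in terms of states.

Fix a state $X$, and let $A$ be its strain for $\CC$. Then
\begin{equation}\label{eq:delta}
\delta\sigma=\EE A+\CC'(\delta b\odot n),\qquad(\delta\sigma)n=0,\qquad BX=(-\delta\sigma,\delta b).
\end{equation}
Since $b\mapsto\CC'(b\odot n)n$ is invertible, $\delta b=0$ if and only if $(\EE A)n=0$. Hence, for $a\in\Sym_\tau$,
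\begin{equation}\label{eq:BE}
BX=(a,0)\quad\Longleftrightarrow\quad\EE A=-a .
\end{equation}
In particular $B$ and $\EE$ have the same rank.

\begin{lemma}\label{lem:one}
If $n$ is transparent and $\EE\ne0$, then $B$ is invertible on $\mathcal X$ and $\EE$ is invertible on $\Sym$. For each unit vector $\nu\perp n$ there is a strain $A_*\ne0$ with $A_*\nu\cdot\nu=0$ and $\EE A_*\in\RR\,\nu\otimes\nu$.
\end{lemma}

\begin{proof}
From $\delta Z=0$ we get $\delta J=0$. Since $NJ=JN$ for every tensor, $\delta N=\rho_\xi B\pi_\xi$ commutes with $J$. Apply Proposition \ref{prop:B} and \eqref{eq:BE}, and let $A_*$ be the strain with state $X(n\times\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The fundamental matrix of $-\dive(\CC\nabla\,\cdot)$ is given by the classical formula (see \cite{Ting,Tanuma})
\[
\Gamma(x)=\frac1{8\pi^2|x|}\oint_{|\zeta|=1,\ \zeta\perp x}\mathsf A(\zeta)^{-1}\,ds,\qquad\mathsf A(\zeta)U=\CC(U\odot\zeta)\zeta .
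\]
For $x\neq0$ it is analytic, even, homogeneous of degree $-1$, symmetric and positive definite.

Consider the single layer potential with density $\varphi\in C_c^\infty(n^\perp)$. Its Cauchy data on the two sides lie in $Y_+$ and $\overline{Y_+}$. The jump condition shows that its trace and its traction from the side $x_n>0$ have Fourier transforms
\[
(Z+\overline Z)^{-1}\widehat\varphi\qquad\text{and}\qquad-Z(Z+\overline Z)^{-1}\widehat\varphi .
\]
They depend on $\CC$ only through $Z$. Evaluating them outside the support of $\varphi$, we find that for a transparent $n$
\begin{equation}\label{eq:dGamma}
\delta\Gamma(x)=0,\qquad\delta\big(\CC\nabla(\Gamma l)\big)(x)\,n=0\qquad(0\neq x\perp n,\ l\in\RR^3).
\end{equation}

Let $n_1,n_2$ be transparent and non-parallel, and let $\nu$ be a unit vector orthogonal to both. Let $A_1$ be the strain of $x\mapsto\Gamma(x)\nu$ at $x=\nu$. By homogeneity,
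\[
A_1\nu\cdot\nu=-\Gamma(\nu)\nu\cdot\nu\ne0 .
\]
The matrix $\delta\Gamma$ vanishes on two different planes through $\nu$, so $\nabla\delta\Gamma(\nu)=0$. The second identity in \eqref{eq:dGamma} then gives $(\EE A_1)n_1=(\EE A_1)n_2=0$, that is, $\EE A_1\in\RR\,\nu\otimes\nu$.

Suppose $\EE\ne0$, and take $A_*$ from Lemma \ref{lem:one} for $n_1$ and $\nu$. The strains $A_1$ and $A_*$ are independent, and $\EE$ maps both into one line. This contradicts the invertibility of $\EE$.
\end{proof}

\section{Differences of local Dirichlet-to-Neumann maps}\label{sec:diff}

\subsection{Green's operators and blow-up}

A \emph{polyhedral field} is a map $\CC:\RR^3\to\mathcal E_+$ which is constant on each cell of a finite arrangement of planes. An example is $\CC_p$, extended by its background.

Solutions of $\dive(\CC\nabla u)=0$ are analytic in each cell. If a solution has zero Cauchy data on a Lipschitz piece of the boundary of a region where $\CC$ is constant, its extension by zero across that piece is again a solution, so it vanishes nearby. Removing finitely many lines does not disconnect an open set. We thus have \emph{unique continuation} in connected open sets, both from an open subset and from Cauchy data.

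We write $O_k\to O$ if every compact subset of $O$ lies in $O_k$, and every compact subset of $\RR^3\setminus\overline O$ is disjoint from $O_k$, for large $k$. The following standard lemma is proved in the Appendix.

\begin{lemma}\label{lem:conv}
Let $O_k\to O$, where $O$ is $\RR^3$, a half-space or a bounded Lipschitz domain. Let $\KK_k\to\KK$ almost everywhere be fields of symmetric operators on $3\times3$ matrices, uniformly bounded and uniformly coercive on $\dot H$. Fix $f,F\in C_c^\infty(\RR^3)$. Then the solutions $u_k\in f+\dot H(O_k)$ of $-\dive(\KK_k\nabla u_k)=F$ in $O_k$ converge in $\dot H$ to the solution of the limit problem.
\end{lemma}

For a polyhedral field $\CC$ and $O=\Omega$ or $O=\RR^3$, let $G:\dot H(O)^*\to\dot H(O)$ be the inverse of $-\dive(\CC\nabla\,\cdot)$. Given $x_0\in O$, let $G^{x_0}$ be the operator in $\RR^3$ for the \emph{tangent field} $y\mapsto\lim_{r\to0^+}\CC(x_0+ry)$. For $F\in C_c^\infty(\RR^3)$ set $F^r(x)=r^{-5/2}F((x-x_0)/r)$. By Lemma \ref{lem:conv}, as $r\to0$,
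\begin{equation}\label{eq:blow}
r^{1/2}(GF^r)(x_0+r\,\cdot)\to G^{x_0}F\ \text{ in }\dot H,\qquad\langle GF_1^r,F_2^r\rangle\to\langle G^{x_0}F_1,F_2\rangle .
\end{equation}

\begin{lemma}\label{lem:zero}
Let $O'\subset\RR^3$ be open and invariant under the translations along a line. Let $\beta$ be a bilinear form on $C_c^\infty(O')$ which is a pointwise limit of forms of uniformly bounded rank. Suppose that $\beta(F_1,F_2)$ is unchanged when both arguments are translated along the line, and tends to zero when one of them is translated to infinity. Then $\beta=0$.
\end{lemma}

\begin{proof}
If the ranks are at most $k$, all determinants of order $k+1$ formed from values of $\beta$ vanish. But if $\beta(F_1,F_2)\ne0$, then $k+1$ widely spaced translates of $F_1$ and $F_2$ give a matrix close to $\beta(F_1,F_2)I$.
\end{proof}

It is enough that each pair of test functions be admissible for the approximating forms from some point on. In all our applications the decay holds because the translates of an element of $\dot H$ tend weakly to zero.

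For two polyhedral fields $\CC,\wt\CC$ we call $\langle(G-\wt G)F_1,F_2\rangle$ their \emph{difference form}.

\begin{lemma}\label{lem:prop}
Let $\CC=\wt\CC$ in a connected open set $\cG\subset O$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If the difference form vanishes for sources in a ball contained in $\cG$, it vanishes on $C_c^\infty(\cG)$.
\item Let $O=\Omega$, and let $\cG$ contain $\Omega\cap B_r(x)$ for some $x\in\Sigma$ and $r>0$. If the local maps differ by an operator of finite rank, the difference form has finite rank on $C_c^\infty(\cG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in C_c^\infty(\cG)$, the function $w_F=(G-\wt G)F$ solves the homogeneous system in $\cG$. Part (a) follows by unique continuation in each argument in turn, since the form is symmetric.

For (b), Green's formula shows that the traction $t_F\in\cF^*$ of $GF$ satisfies
\begin{equation}\label{eq:green}
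\langle t_F,f\rangle=-\int_\Omega F\cdot u^f,\qquad f\in\cF .
\end{equation}
The same holds for $\wt G$. If $f\in\ker(\Lambda-\wt\Lambda)$, then $u^f=\wt u^f$ in $\cG$ by unique continuation. So $t_F-\wt t_F$ annihilates a fixed closed subspace of finite codimension. It therefore vanishes for $F$ in a subspace of $C_c^\infty(\cG)$ of finite codimension. For such $F$, the function $w_F$ has zero Cauchy data near $x$, and vanishes in $\cG$.
\end{proof}

Let $W$ be a half-space or a wedge, and let $O=\RR^3$. The annihilator of $C_c^\infty(\RR^3\setminus\overline W)$ in $\dot H$ is $\dot H(W)$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:dense}
\overline{\{GF: F\in C_c^\infty(\RR^3\setminus\overline W)\}}=\{u\in\dot H:\ \dive(\CC\nabla u)=0\text{ in }W\}.
\end{equation}
Suppose that $\CC=\wt\CC$ outside $W$ and that the difference form vanishes on $C_c^\infty(\RR^3\setminus\overline W)$. By density, for each $u$ in \eqref{eq:dense} there is $\wt u\in\dot H$ with
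\begin{equation}\label{eq:replace}
\wt u-u\in\dot H(W),\qquad\dive(\wt\CC\nabla\wt u)=\dive(\CC\nabla u)\quad\text{in }\RR^3 .
\end{equation}

\subsection{Faces and edges}

\begin{lemma}\label{lem:face}
Let $\CC=\wt\CC$ in an open set $\cG\subset O$, and let the difference form have finite rank on $C_c^\infty(\cG)$. Suppose that a plane with normal $n$ divides a ball centred at $x_0\in O$ into two halves, one of which lies in $\cG$, and that both fields are constant on each half. Then $n$ is transparent for the pair of values of $\CC,\wt\CC$ on the other half.
\end{lemma}

\begin{proof}
Blow up at $x_0$. The other half becomes a half-space $W$. By \eqref{eq:blow} and Lemma \ref{lem:zero}, the difference form of the tangent fields vanishes outside $\overline W$. We keep the names $\CC,\wt\CC$ for these fields.

Let $f\in C_c^\infty(\RR^3)$, let $u\in f+\dot H(W)$ solve the system for $\CC$ in $W$, and take $\wt u$ from \eqref{eq:replace}. Then $\wt u$ solves the same Dirichlet problem for $\wt\CC$. The functional $F=-\dive(\CC\nabla u)$ annihilates $\dot H(W)$, so
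\[
\int_{\RR^3}\CC\nabla u\cdot\nabla u=\langle F,u\rangle=\langle F,\wt u\rangle=\int_{\RR^3}\wt\CC\nabla\wt u\cdot\nabla\wt u .
\]
The integrands agree outside $W$. Hence the half-space energies agree for every $f$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let a wedge $W$ be divided into two sectors $W_1,W_2$ by a half-plane issuing from its edge. Let $\CC=\CC_*$ in $W$ and $\wt\CC=\CC_j$ in $W_j$, where $\CC_*,\CC_1,\CC_2$ are constant and $\CC_j\ne\CC_*$ for $j=1,2$. Let $\CC=\wt\CC$ be constant outside $W$. Then the difference form in $\RR^3$ does not vanish identically on $C_c^\infty(\RR^3\setminus\overline W)$.
\end{lemma}

\begin{proof}
Suppose that it does, and put the origin on the edge. Let $n_j$ be a unit normal to the face of $W$ adjacent to $W_j$, and let $\tau_j$ be a unit vector in this face orthogonal to the edge. Let $n_3$ be normal to the dividing half-plane. By Lemma \ref{lem:face}, $n_j$ is transparent for $\CC_*,\CC_j$. By Lemma \ref{lem:one}, the corresponding operator $B_j$ is invertible.

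Let $\Gamma$ be the fundamental matrix of $\CC_*$, and let $u=\Gamma*F$ with $F\in C_c^\infty(\RR^3\setminus\overline W)$. The strains of these functions at the origin fill $\Sym$. Indeed, if $A\in\Sym$ is orthogonal to all of them, the locally integrable function $\Gamma*\dive(A\delta_0)$ vanishes outside $\overline W$. It is analytic away from the origin, so it vanishes identically, and $A=0$.

Take $\wt u$ from \eqref{eq:replace}. On each face of $W$, the functions $u$ and $\wt u$ have the same displacement and the same traction from inside $W$. Since $u$ is analytic near the origin, the Cauchy--Kovalevskaya theorem gives a solution $u_j$ of the system for $\CC_j$, analytic in a ball about the origin, with the displacement and traction of $u$ on $n_j^\perp$. By unique continuation, $\wt u=u_j$ in $W_j$ near the origin.

Put $\sigma_j=\CC_j\nabla u_j(0)-\CC_*\nabla u(0)$. The traction of $\wt u$ is continuous across the dividing half-plane. Hence
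\[
\sigma_1n_1=0,\qquad\sigma_2n_2=0,\qquad\sigma_1n_3=\sigma_2n_3 .
\]
Let $\gamma_j=\sigma_j\tau_j\cdot\tau_j$, and project the last identity on the plane orthogonal to the edge. Since the $\sigma_j$ are symmetric, we obtain
\[
\gamma_1(n_3\cdot\tau_1)\,\tau_1=\gamma_2(n_3\cdot\tau_2)\,\tau_2 .
\]
The vectors $\tau_1,\tau_2$ are a basis of that plane. So both sides vanish, and $n_3\cdot\tau_j\neq0$ for some $j$. For this $j$ we have $\gamma_j=0$ for every $F$.

The strains of $u$ and $u_j$ at the origin have the same state $X$ relative to $n_j$. By \eqref{eq:delta}, $B_jX\cdot(\tau_j\otimes\tau_j,0)=-\gamma_j=0$. Since $X$ is arbitrary, $B_j$ is not onto, a contradiction.
\end{proof}

\begin{proposition}\label{prop:diff}
If $p\ne q$ have backgrounds in $\mathcal B$, then $\Lambda_p-\Lambda_q$ has infinite rank.
\end{proposition}

\begin{proof}
Suppose that the rank is finite.

\emph{Step 1: the backgrounds agree.} Let $x_0\in\Sigma$ be a point where $\partial\Omega$ has a tangent plane, with inner normal $n$. Almost every point is of this kind, and $(\Omega-x_0)/r\to\{x\cdot n>0\}$ as $r\to0$. Test $\Lambda_p-\Lambda_q$ on the traces of $r^{-1/2}f_j((x-x_0)/r)$, where $f_1,f_2\in C_c^\infty(\RR^3)$. By Lemma \ref{lem:conv}, the result converges to the difference of the half-space energy forms of the two backgrounds. By Lemma \ref{lem:zero} this limit vanishes, so $n$ is transparent for the backgrounds.

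In case (a) of (H4) there is nothing to prove. In case (b) every direction is transparent, by rotation. In case (c) we have two non-parallel transparent directions. Theorem \ref{th:two} gives the claim.

\emph{Step 2: the facets.} Take an arrangement of planes adapted to both fields. Let $K\subset\Omega$ be the union of the closed cells on which $\CC_p\ne\CC_q$. It is compact and non-empty. Let $\cG$ be a component of $\Omega\setminus K$ adjacent to a point of $\Sigma$. By Lemma \ref{lem:prop}(b), the difference form has finite rank on $C_c^\infty(\cG)$. By Lemma \ref{lem:face}, the normal of each facet of $S=\Omega\cap\partial\cG$ is transparent for the pair of distinct tensors behind that facet.

Let $V$ be as in Lemma \ref{lem:octant}. Near $V$ each field takes at most two values, and one value is common to both, since $V\in\partial\cG$. Say that $\CC_p\in\{\mathbb A,\mathbb B\}$ and $\CC_q\in\{\mathbb A,\wt{\mathbb B}\}$ there. Behind a facet containing $V$, the pair $(\CC_p,\CC_q)$ is one of
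\[
(\mathbb B,\mathbb A),\qquad(\mathbb A,\wt{\mathbb B}),\qquad(\mathbb B,\wt{\mathbb B}).
\]
By Theorem \ref{th:two}, each unordered pair of distinct tensors allows at most one normal direction. The normals span $\RR^3$. So $\mathbb A,\mathbb B,\wt{\mathbb B}$ are distinct, and near $V$ the set $S$ bounds a trihedral cone with one of the three pairs behind each face. Moreover $\CC_p=\CC_q=\mathbb A$ in $\cG$ near $V$.

\emph{Step 3: the edge.} Consider the edge of the cone between the faces with pairs $(\mathbb B,\mathbb A)$ and $(\mathbb B,\wt{\mathbb B})$. Choose $x_0$ on it near $V$, not a vertex of any inclusion, such that every plane of the arrangement through $x_0$ contains this edge. Blow up at $x_0$. The set $\cG$ becomes the exterior of a wedge $W$. By \eqref{eq:blow} and Lemma \ref{lem:zero}, the difference form of the tangent fields vanishes there.

The boundaries of the inclusions are manifolds. So the set where the first tangent field equals $\mathbb B$ is a single sector. It lies in $W$ and is adjacent to both faces, hence it is $W$. The set where the second field equals $\wt{\mathbb B}$ is a single sector in $W$, adjacent to exactly one face. This contradicts Lemma \ref{lem:edge} with $\CC_*=\mathbb B$, $\CC_1=\mathbb A$ and $\CC_2=\wt{\mathbb B}$.
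\end{proof}

\section{Domain derivative of the local Dirichlet-to-Neumann map}\label{sec:der}

Write $\Lambda(\theta)=\Lambda_{p(\theta)}$. As in \cite{ABFV,source}, we differentiate after a change of variables. Fix $\theta$, and let $\Phi=\Phi_{\theta'}$ be the map \eqref{eq:Phi}. It transforms the coefficient $\CC_{p(\theta')}$ into the field $\KK(\theta')$ defined on $3\times 3$ matrices by
\[
\KK(\theta')A\cdot\wt A=(\det D\Phi)\,(\CC_{p(\theta')}\circ\Phi)\big(A(D\Phi)^{-1}\big)\cdot\big(\wt A(D\Phi)^{-1}\big),
\]
and it does not change the Dirichlet-to-Neumann map. The field $\CC_{p(\theta')}\circ\Phi$ has the tensors of $\theta'$ on the fixed polyhedra of $\theta$. So $\theta'\mapsto\KK(\theta')\in L^\infty$ is smooth, with $\KK(\theta)=\CC_{p(\theta)}$, and the fields are uniformly coercive near $\theta$. Therefore $\Lambda$ is smooth in the operator norm, and
\begin{equation}\label{eq:DL}
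\langle D\Lambda(\theta')[\eta]f_1,f_2\rangle=\int_\Omega D\KK(\theta')[\eta]\,\nabla u_1\cdot\nabla u_2 ,
\end{equation}
where $u_j$ solves the system for $\KK(\theta')$ with trace $f_j$.

\begin{proposition}\label{prop:der}
Let $\theta$ be reduced, with background in $\mathcal B$. Let $\eta=(z_1,\dots,z_L;\EE^0,\dots,\EE^m)\neq0$, with $\EE^0$ tangent to $\mathcal B$. Then $D\Lambda(\theta)[\eta]$ has infinite rank.
\end{proposition}

\begin{proof}
Suppose that the rank is finite. Put $\mathcal U=\sum_i\phi_iz_i$ and $\dot\KK=D\KK(\theta)[\eta]\in L^\infty$. A subscript $t$ refers to the parameter $\theta+t\eta$.

\emph{Step 1: $\EE^0=0$.} Near $\Sigma$ we have $\dot\KK=\EE^0$. Apply the boundary blow-up in the proof of Proposition \ref{prop:diff} to \eqref{eq:DL}. It gives $\int_{x\cdot n>0}\EE^0\nabla u_1\cdot\nabla u_2=0$ for all half-space solutions. So every normal to $\Sigma$ is transparent for the variation $\EE^0$ of $\CC^0$. As before, (H4) and Theorem \ref{th:two} give $\EE^0=0$.

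\emph{Step 2: interior sources.} Call $D_j$ \emph{active} if $\EE^j\ne0$, or if $z_i\neq0$ for one of its vertices. Let $K\neq\emptyset$ be the union of the active polyhedra. It is a disjoint union of polyhedra with connected boundaries, so $\cG=\Omega\setminus K$ is connected. On each compact subset of $\overline\Omega\setminus K$, the coefficient does not depend on $t$ for small $t$. We claim that
\[
\beta(F_1,F_2)=\frac d{dt}\langle G_tF_1,F_2\rangle\Big|_{t=0}
\]
has finite rank on $C_c^\infty(\cG)$.

Let $w_t$ be the solution with trace $f\in\cF$ and source $F\in C_c^\infty(\cG)$. Then $w_t\circ\Phi_t$ solves the system for $\KK_t$ with source $(\det D\Phi_t)F\circ\Phi_t$, so it is differentiable in $H^1(\Omega)$. Hence $(w_t-w_0)/t$ converges in $L^2(\Omega)$ to some $w'$. The quotients vanish on $\partial\Omega$ and solve the homogeneous system away from $K$. By Caccioppoli's inequality they converge in $H^1$ away from $K$. So $w'$ solves the homogeneous system in $\cG$ and vanishes on $\partial\Omega$.

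If $F=0$, the traction of $w'=(u^f)'$ on $\Sigma$ is $D\Lambda(\theta)[\eta]f$. Thus $(u^f)'=0$ in $\cG$ for $f$ in the kernel of this operator. Differentiating \eqref{eq:green}, we see that the traction of $(G_tF)'$ annihilates this kernel. As in Lemma \ref{lem:prop}(b), $(G_tF)'=0$ in $\cG$ for $F$ in a subspace of finite codimension. This proves the claim.

The derivative of $(\det D\Phi_t)F\circ\Phi_t$ at $t=0$ is $\dive(F\otimes\mathcal U)$. With $u_j=G_0F_j$, the change of variables therefore gives
\begin{equation}\label{eq:beta}
\beta(F_1,F_2)=-\int_\Omega\dot\KK\nabla u_1\cdot\nabla u_2-\int_\Omega\big(F_1\cdot(\nabla u_2\,\mathcal U)+F_2\cdot(\nabla u_1\,\mathcal U)\big).
\end{equation}
Fix a maximal active polyhedron $D=D_j$. Its outer side lies in $\cG$.

\emph{Step 3: the vertices of $D$ do not move.} Let $x_0$ be an interior point of an edge of $D$, and let $a=\mathcal U(x_0)$. The tangent field takes two different constant values, inside and outside a wedge $W$. Denote its Green's operator by $G_W$. Let $F_1,F_2\in C_c^\infty(\RR^3\setminus\overline W)$, and insert $F_1^r,F_2^r$ in \eqref{eq:beta}. By \eqref{eq:blow} the first integral stays bounded, and
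\begin{equation}\label{eq:limit}
r\beta(F_1^r,F_2^r)\to-\int\big(F_1\cdot\partial_aG_WF_2+F_2\cdot\partial_aG_WF_1\big).
\end{equation}
By Lemma \ref{lem:zero} the limit is zero. Now
\[
\langle G_{W+\lambda a}F_1,F_2\rangle=\langle G_WF_1(\cdot+\lambda a),F_2(\cdot+\lambda a)\rangle ,
\]
and the derivative of this quantity in $\lambda$ is the limit \eqref{eq:limit} for the translated sources. Fix a ball whose closure is disjoint from $\overline W$, and a small $\lambda>0$. It follows that the difference form of the fields associated with $W$ and $W+\lambda a$ vanishes for sources in that ball.

Let $n_1,n_2$ be the normals of the faces of $W$, and suppose that $a$ is not parallel to the edge. The two fields differ on the symmetric difference $\Delta$ of the two wedges. There are two cases.
\begin{itemize}
\item If $a$ is parallel to a face, $\Delta$ is a half-slab. Its exterior is connected, and borders on $\Delta$ along planes with normals $n_1$ and $n_2$.
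\item If $a$ is parallel to neither face, consider the common exterior of the two wedges. It is connected, and far from the edge it borders on $\Delta$ along planes with normals $n_1$ and $n_2$.
\end{itemize}
In both cases Lemmas \ref{lem:prop}(a) and \ref{lem:face} show that $n_1$ and $n_2$ are transparent for the two tensors adjacent to $\partial D$. This contradicts Theorem \ref{th:two}.

So $\mathcal U$ is parallel to each edge of $D$ along that edge. Every vertex lies on two non-parallel edges, hence $z_i=0$ at all vertices of $D$. By the choice of the $\phi_i$, we have $\mathcal U=0$ near $\partial D$.

\emph{Step 4: $\EE^j=0$.} Near $\partial D$ we now have $\dot\KK=\EE^j\chi_D$. Blow up \eqref{eq:beta} at an interior point of a triangle of $\partial D$, where $D$ becomes a half-space $W$. By \eqref{eq:blow} and Lemma \ref{lem:zero},
\[
\int_W\EE^j\,\nabla G^{x_0}F_1\cdot\nabla G^{x_0}F_2=0,\qquad F_1,F_2\in C_c^\infty(\RR^3\setminus\overline W).
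\]
By \eqref{eq:dense}, the normal of the triangle is transparent for the variation $\EE^j$ of $\CC^j$. Since $D$ has non-parallel faces, Theorem \ref{th:two} gives $\EE^j=0$. Thus $D$ is not active, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The following is the Lipschitz case of \cite[Lemma 1]{Harrach}. Its short proof is recalled in the Appendix.

\begin{lemma}\label{lem:generic}
Let $\mathcal Z\subset\RR^\ell$ be compact, and let $z\mapsto T_z\in\mathcal L(\cF,\cF^*)$ be Lipschitz on $\mathcal Z$. If each $T_z$ has rank greater than $\ell$, then $\{f: T_zf\neq0\text{ for all }z\in\mathcal Z\}$ is open and generic.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Consider the operators
\begin{align*}
&\Lambda(\theta)-\Lambda(\wt\theta),&&p(\theta)\ne p(\wt\theta),\\
&D\Lambda(\theta)[\eta],&&\theta\text{ reduced},\quad\eta\neq0,
\end{align*}
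with backgrounds in $\mathcal B$ and $\EE^0$ tangent to $\mathcal B$. They have infinite rank by Propositions \ref{prop:diff} and \ref{prop:der}.

For fixed types, each of the two families is smoothly parametrized by an open subset of a finite-dimensional affine space. For the first family, openness follows from the continuity of $\theta\mapsto\CC_{p(\theta)}\in L^1(\Omega)$. Cover these open sets by countably many closed balls contained in them, apply Lemma \ref{lem:generic} to each ball, and intersect over all balls and types. We obtain a generic set $\cF_0$ on which none of the operators vanishes. This proves (i).

It remains to prove \eqref{eq:finite}, which implies \eqref{eq:main}. If it fails for some $f\in\cF_0$, there are $p_k,q_k\in\mathcal A$, with backgrounds in $\mathcal B$, such that
\[
\max_{i\le k}|\langle(\Lambda_{p_k}-\Lambda_{q_k})f,g_i\rangle|<\frac1k\,d(p_k,q_k).
\]
Apply Lemma \ref{lem:compact}. Since $d$ is bounded, $(\Lambda(\theta)-\Lambda(\wt\theta))f=0$. By (i), $p(\theta)=p(\wt\theta)$, so we may assume $\theta=\wt\theta$. Then
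\[
0<d(p_k,q_k)\le C|\theta_k-\wt\theta_k| .
\]
Along a subsequence, $\eta_k=(\theta_k-\wt\theta_k)/|\theta_k-\wt\theta_k|$ converges to a unit vector $\eta$ whose background component is tangent to $\mathcal B$. As $\Lambda$ is $C^1$,
\[
\frac{\Lambda(\theta_k)-\Lambda(\wt\theta_k)}{|\theta_k-\wt\theta_k|}\to D\Lambda(\theta)[\eta].
\]
So $\langle D\Lambda(\theta)[\eta]f,g_i\rangle=0$ for all $i$. This contradicts $f\in\cF_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:full}]
Suppose that the statement fails. Then there are $\Omega_k,\Sigma_k,p_k,q_k$, with the same a priori data, whose local maps satisfy
\[
\|\Lambda^k_{p_k}-\Lambda^k_{q_k}\|<\frac1k\,d(p_k,q_k).
\]
We may assume that $P_{\Sigma_k}=0$, and that the backgrounds are equal for all $k$ or isotropic for all $k$.

Uniformly bounded, uniformly Lipschitz domains form a compact class \cite[Section 2.4]{HP}. So along a subsequence $\Omega_k\to\Omega$, where $\Omega$ is a Lipschitz domain, and the closures and boundaries converge in the Hausdorff distance. Put $\Sigma=\partial\Omega\cap B_{r_0}(0)$. The trace of each function in $C_c^\infty(B_{r_0}(0))$ is an admissible datum on $\Sigma_k$, with norm bounded in $k$. The traces of such functions on $\partial\Omega$ are dense in the space $\cF$ of the limit domain. Fix two such functions $f_1,f_2$.

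The proof of Lemma \ref{lem:compact} does not involve the domain. It gives reduced limits $\theta,\wt\theta$, which describe configurations in $\Omega$ at distance at least $r_0$ from $\partial\Omega$. Their backgrounds lie in a set $\mathcal B$ of kind (a) or (b). By Lemma \ref{lem:conv}, $\langle(\Lambda(\theta)-\Lambda(\wt\theta))f_1,f_2\rangle=0$. As $f_1,f_2$ are arbitrary, Proposition \ref{prop:diff} allows us to assume $\theta=\wt\theta$.

Define $\eta_k\to\eta$ as in the previous proof. The background component of $\eta$ is zero or isotropic, respectively. Choose the $\phi_i$ supported within distance $r_0/2$ of the limit surfaces, so that \eqref{eq:DL} holds in $\Omega_k$ for large $k$. By the mean value theorem there are $\theta_k^*\to\theta$ such that
\[
\frac{\langle(\Lambda^k_{p_k}-\Lambda^k_{q_k})f_1,f_2\rangle}{|\theta_k-\wt\theta_k|}=\int_{\Omega_k}D\KK(\theta_k^*)[\eta_k]\,\nabla u_1^k\cdot\nabla u_2^k ,
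\]
where $u_j^k$ solves the system for $\KK(\theta_k^*)$ in $\Omega_k$ with trace $f_j$. The left side tends to zero. By Lemma \ref{lem:conv}, the right side tends to $\langle D\Lambda(\theta)[\eta]f_1,f_2\rangle$. Hence $D\Lambda(\theta)[\eta]=0$, which contradicts Proposition \ref{prop:der}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
By coercivity, $w_k=u_k-f$ is bounded in $\dot H$. A weak limit $w$ of a subsequence vanishes outside $\overline O$, so $w\in\dot H(O)$. Every $\varphi\in C_c^\infty(O)$ is a test function in $O_k$ for large $k$, and $\KK_k\nabla\varphi\to\KK\nabla\varphi$ in $L^2$. So $f+w$ solves the limit problem, and the whole sequence converges weakly. Moreover,
\[
\int\KK_k\nabla w_k\cdot\nabla w_k=\int F\cdot w_k-\int\KK_k\nabla f\cdot\nabla w_k\ \longrightarrow\ \int\KK\nabla w\cdot\nabla w .
\]
Expanding the square gives $\int\KK_k\nabla(w_k-w)\cdot\nabla(w_k-w)\to0$. Coercivity then gives strong convergence.
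\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
The set is open because $\mathcal Z$ is compact. For the same reason it suffices to treat a small compact neighbourhood of a point $z_0\in\mathcal Z$. Fix an orthonormal basis of $\cF$. If a Gaussian measure is given, take an eigenbasis of its covariance, so that the coordinates are independent and have densities.

Some $\ell+1$ basis vectors span a space $\cF_1$ on which $T_{z_0}$ is injective. Choose a bounded map $R:\cF^*\to\cF_1$ with $RT_{z_0}=I$ on $\cF_1$. For $z$ near $z_0$, the map $RT_z|_{\cF_1}$ is invertible. If $g\perp\cF_1$, $h\in\cF_1$ and $T_z(g+h)=0$, then
\[
h=-(RT_z|_{\cF_1})^{-1}RT_zg .
\]
For fixed $g$, these vectors $h$ lie in a Lipschitz image of a subset of $\RR^\ell$, which is a Lebesgue null set in $\cF_1$. So the exceptional set has empty interior, and it has Gaussian measure zero by Fubini's theorem.
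\end{proof}

\end{document}
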